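# A short proof of Matsumoto's eventual conjugacy theorem for normal subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto characterized eventual conjugacy of normal subshifts by the C\*-algebra of the minimal λ-graph system, with its diagonal and gauge action. We give a short proof by representing the algebra on a comeagre set of points of the shift. One implication then follows from a matrix identity, and the other from a norm estimate. The same representation shows that the companion statement on two-sided conjugacy is false in one direction. We give a sofic counterexample and prove a corrected version.

## 1. Introduction

For a normal subshift $\Lambda$, let $(X,\sigma)$ be its one-sided shift and $\mathcal O=\mathcal O_{\Lambda^{\min}}$ its C\*-algebra. Let $\mathcal D\cong C(X)$ be the canonical subalgebra and $\rho$ the gauge action. Section 2 recalls the definitions. Subscripts $1,2$ refer to two such subshifts.

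A homeomorphism $h:X_1\to X_2$ is an *eventual conjugacy* if, for some $K\ge0$,
$$\sigma_2^K h\,\sigma_1=\sigma_2^{K+1}h,\qquad \sigma_1^K h^{-1}\sigma_2=\sigma_1^{K+1}h^{-1}.$$
The main theorem of Matsumoto's paper [1] is the following. All numbering refers to the arXiv version of [1].

**Theorem A** ([1, Theorem 1.4], which contains [1, Theorem 1.3]). *Let $\Lambda_1,\Lambda_2$ be normal subshifts. Then $X_1$ and $X_2$ are eventually conjugate if and only if there is an isomorphism $\Phi:\mathcal O_1\to\mathcal O_2$ with $\Phi(\mathcal D_1)=\mathcal D_2$ that intertwines the gauge actions.*

**Previous work.** For shifts of finite type, the result is due to Matsumoto [4] and Carlsen–Rout [5], following Cuntz–Krieger [6]. Brix and Carlsen [7] proved an analogue for arbitrary subshifts and a different algebra, using covers and groupoid reconstruction.

The only proof of Theorem A that I know is the original one. Its "only if" part occupies Sections 7 and 8 of [1]. It lifts conjugacies to λ-graph systems, constructs an auxiliary subshift, verifies the defining relations for a new family of generators, and compares two AF algebras. Its "if" part is imported from the groupoid theory of [2].

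**What is new.** Sections 2–4 prove both implications directly from the generators and relations of $\mathcal O$. They use no groupoids, reconstruction theorem, lifting to covers, auxiliary subshift or condition (I). For eventually conjugate shifts, the two algebras turn out to be the same algebra of operators on one Hilbert space.

Representations of other subshift algebras on $\ell^2(X)$ appear in [8, 9]. Discarding a meagre set to obtain the analogue of the Fischer cover is related to the essential covers of Brix–Hume–Li [10]. Faithfulness of our representation follows from the standard gauge-invariance argument [6, 11], which we include.

Sections 5 and 6 treat the remaining theorems in the introduction of [1]. They are not needed for Theorem A.

Let $\mathcal K$ be the compact operators on $\ell^2(\mathbb N)$ and $\mathcal C$ the diagonal ones. Theorem 1.5 of [1] states that $\Lambda_1,\Lambda_2$ are conjugate if and only if their stabilized triples $(\mathcal O\otimes\mathcal K,\mathcal D\otimes\mathcal C,\rho\otimes\mathrm{id})$ are isomorphic. We prove the "if" part. The "only if" part is false, but it becomes true when stabilizations are replaced by the more general *amplifications* of Section 5.2.

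**Theorem B.**

1. *There are conjugate, infinite, irreducible sofic shifts for which no isomorphism $\mathcal O_1\otimes\mathcal K\to\mathcal O_2\otimes\mathcal K$ carries $\mathcal D_1\otimes\mathcal C$ onto $\mathcal D_2\otimes\mathcal C$.*
2. *Two normal subshifts are conjugate if and only if their triples $(\mathcal O,\mathcal D,\rho)$ have isomorphic amplifications. In particular, they are conjugate if their stabilized triples are isomorphic.*

To my knowledge, the counterexample and the corrected equivalence are new. Section 6 reproves the known criterion for simplicity and pure infiniteness [1, Theorem 1.1].

## 2. Definitions

Let $\Lambda$ be a two-sided subshift over a finite alphabet $\Sigma$. The shift $\sigma:X\to X$ is onto. Write $[\mu]\subset X$ for the cylinder of a word $\mu$. For an admissible word or a point $x$, put
$$\Gamma_l(x)=\{\mu\in\Sigma^l:\mu x\text{ is admissible}\}.$$

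An admissible word $\omega$ is *$l$-synchronizing* if $\Gamma_l(\omega\omega')=\Gamma_l(\omega)$ whenever $\omega\omega'$ is admissible. Equivalently, $\Gamma_l$ is constant on $[\omega]$. Indeed, $\Gamma_l(\omega)=\bigcup_{x\in[\omega]}\Gamma_l(x)$, and $\Gamma_l(x)=\Gamma_l(x_1\cdots x_n)$ for large $n$.

The set $\Gamma_{l+1}(x)$ determines $\Gamma_l(x)$, by deleting first letters. For $a\in\Sigma$ it also determines $\Gamma_l(ax)=\{\mu:\mu a\in\Gamma_{l+1}(x)\}$, which is nonempty exactly when $ax$ is admissible. Consequently:

$(*)$ If $\omega$ is $(l+1)$-synchronizing, then $\omega$ and every admissible $a\omega$ are $l$-synchronizing.

The subshift is *normal* if it is infinite and irreducible, and for every admissible $\eta$ and every $l$ there is an $l$-synchronizing $\omega$ with $\eta\omega$ admissible. By $(*)$, this is equivalent to the definition in [1].

The *minimal λ-graph system* has the finite vertex sets
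$$V_l=\{\Gamma_l(\omega):\omega\text{ is $l$-synchronizing}\},\qquad l\ge0.$$
For each $(l+1)$-synchronizing $\omega$, one sets $\iota(\Gamma_{l+1}(\omega))=\Gamma_l(\omega)$, and draws an edge $\Gamma_l(a\omega)\xrightarrow{a}\Gamma_{l+1}(\omega)$ whenever $a\omega$ is admissible.

We use the standard presentation of its C\*-algebra [3, Theorem 3.6]. The algebra $\mathcal O$ is the universal unital C\*-algebra generated by partial isometries $S_a$ $(a\in\Sigma)$ and projections $E_v$ $(v\in\bigsqcup_lV_l)$ subject to
$$
\begin{gathered}
\sum_aS_aS_a^*=\sum_{v\in V_l}E_v=1,\qquad S_aS_a^*E_v=E_vS_aS_a^*,\\
E_v=\sum_{\iota w=v}E_w,\qquad S_a^*E_vS_a=\sum_{v\xrightarrow{a}w}E_w .
\end{gathered}\tag{1}
$$
Write $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$. The subalgebra $\mathcal D$ is generated by the projections $S_\mu S_\mu^*$. The gauge action is given by $\rho_z(S_a)=zS_a$ and $\rho_z(E_v)=E_v$ for $z\in\mathbb T$. An element $b$ has *degree $n$* if $\rho_z(b)=z^nb$ for all $z$.

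By (1), the $S_a$ have orthogonal ranges, $S_a^*S_a$ is a sum of projections $E_w$, and
$$E_vS_a=\sum_{v\xrightarrow{a}w}S_aE_w,\qquad E_v=\sum_a\sum_{v\xrightarrow{a}w}S_aE_wS_a^*.\tag{2}$$
Hence the *monomials* $S_\mu E_vS_\nu^*$ span a dense \*-subalgebra. Averaging over $\mathbb T$ shows that an element of degree $n$ is a limit of linear combinations of monomials with $|\mu|-|\nu|=n$.

## 3. The algebra acts on generic points

Let $\Lambda$ be normal. Call $Y\subset X$ *generic* if:

- $Y$ is comeagre, hence dense, and $\sigma^{-1}Y=Y$;
- no point of $Y$ is eventually periodic;
- for every $l$, each point of $Y$ begins with an $l$-synchronizing word.

**Lemma 1.** *Generic sets exist.*

*Proof.* Let $U_{k,l}$ be the open set of points $x$ such that $\sigma^kx$ begins with an $l$-synchronizing word. Given an admissible $\eta$ with $|\eta|\ge k$, choose an $(l+|\eta|)$-synchronizing $\omega$ with $\eta\omega$ admissible. Then $[\eta\omega]\subset U_{k,l}$ by $(*)$, so $U_{k,l}$ is dense. Thus $\bigcap_{k,l}U_{k,l}$ is comeagre, and by $(*)$ it equals its preimage under $\sigma$.

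Now remove the countably many eventually periodic points. They form a meagre set, because $X$ has no isolated point. Indeed, if $[\omega]=\{x\}$, irreducibility makes every admissible word occur in $x$ after the initial $\omega$. In particular $\omega$ recurs, so $x$ is periodic and $\Lambda$ is finite, a contradiction. ∎

For a map $\alpha:W\to W'$ whose fibres have bounded size, let $T_\alpha:\ell^2(W')\to\ell^2(W)$ be the composition operator $\xi\mapsto\xi\circ\alpha$. We write $b(x,y)=\langle b\delta_y,\delta_x\rangle$ for matrix entries. Thus $T_\alpha(x,y)$ is $1$ if $y=\alpha x$ and $0$ otherwise. Functions act by multiplication.

**Lemma 2.** *Let $Y$ be generic, and put $Y_v=\{y\in Y:\Gamma_l(y)=v\}$ for $v\in V_l$. Then*
$$S_a\delta_y=\begin{cases}\delta_{ay}&\text{if }ay\in X,\\0&\text{otherwise,}\end{cases}\qquad E_v=1_{Y_v}$$
*defines a faithful representation of $\mathcal O$ on $\ell^2(Y)$. In it,*
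$$\mathcal D=C(X),\qquad \mathcal O=C^*(C(X),T_\sigma),$$
*the elements of $C(X)$ have degree $0$, and $T_\sigma$ has degree $1$.*

*Proof.* For $y\in Y$ we have $\Gamma_l(y)\in V_l$ and $\iota\Gamma_{l+1}(y)=\Gamma_l(y)$. The edges into $\Gamma_{l+1}(y)$ are exactly $\Gamma_l(ay)\xrightarrow{a}\Gamma_{l+1}(y)$ with $ay\in X$. Also $S_aS_a^*$ acts as $1_{[a]}$. These facts give (1). Each $Y_v$ is nonempty, since $Y$ meets the cylinder of a synchronizing word defining $v$.

For faithfulness, let $\mathcal F_k\subset\mathcal O$ be spanned by the monomials with $|\mu|=|\nu|=k$ and $v\in V_{2k}$. By (1) and (2), these spaces increase, and their union is dense in the degree-$0$ subalgebra. For such $\mu$ and $v$, the element $S_\mu E_v$ is either zero or a partial isometry with initial projection $E_v$, and these partial isometries have orthogonal ranges. So $\mathcal F_k$ is a direct sum of matrix algebras, each containing a projection equivalent in $\mathcal O$ to some $E_v$. No $E_v$ acts as zero, so the representation is isometric in degree $0$.

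Choose a base point $y_0$ in each class of the relation "$\sigma^ky=\sigma^ly'$ for some $k,l$" on $Y$. Put $d(y)=k-l$ when $\sigma^ky=\sigma^ly_0$. This is well defined because $y_0$ is not eventually periodic, and $d(y)=d(\sigma y)+1$. The diagonal unitaries $z^{d}$ therefore implement $\rho_z$. If $b\ge0$ is in the kernel, then so is the degree-$0$ element $\int\rho_z(b)\,dz$. This element must vanish, and hence $b=0$.

Finally, $S_\mu S_\mu^*=1_{[\mu]}$ and $Y$ is dense, so $\mathcal D=C(X)$. We have $T_\sigma=\sum_aS_a$ and $S_a=1_{[a]}T_\sigma$. For $v\in V_l$,
$$E_v=\prod_{\mu\in v}S_\mu^*S_\mu\prod_{\mu\in\Sigma^l\setminus v}(1-S_\mu^*S_\mu).$$
So $C(X)$ and $T_\sigma$ generate $\mathcal O$. ∎

In this representation, the monomial $S_\mu E_vS_\nu^*$ has nonzero entries only at pairs of the form $(\mu t,\nu t)$ with $t\in Y$.

## 4. Proof of Theorem A

We use one identity. If $\alpha$ is injective on each member $U$ of a finite partition of its domain, then
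$$T_\beta=\sum_U(1_U\circ\beta)\;T_{\alpha\beta}\,T_\alpha^*\;1_U .\tag{3}$$
Indeed, the $(x,y)$ entry on the right is $1$ if $\alpha\beta x=\alpha y$ and $\beta x,y$ lie in the same $U$, and it is $0$ otherwise. This condition says exactly that $y=\beta x$.

Write $T_1=T_{\sigma_1}$ and $T_2=T_{\sigma_2}$.

**Only if.** Use the eventual conjugacy to identify $X_1=X_2=X$. Then
$$\sigma_2^K\sigma_1=\sigma_2^{K+1},\qquad\sigma_1^K\sigma_2=\sigma_1^{K+1}.\tag{4}$$
Let $Y_1$ and $Y_2$ be generic for $\sigma_1$ and $\sigma_2$ respectively. By (4),
$$\sigma_1^{-1}Y_2=\sigma_1^{-1}\sigma_2^{-K}Y_2=\sigma_2^{-K-1}Y_2=Y_2,$$
and likewise $\sigma_2^{-1}Y_1=Y_1$. So $Y=Y_1\cap Y_2$ is generic for both shifts. By Lemma 2, both algebras act faithfully on $\ell^2(Y)$, with $\mathcal D_1=C(X)=\mathcal D_2$.

Apply (3) with $\alpha=\sigma_2^K$, $\beta=\sigma_1$, and $U$ running over the cylinders of length $K$ in $X_2$. This gives
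$$T_1=\sum_U(1_U\circ\sigma_1)\;T_2^{K+1}\,T_2^{*K}\;1_U .$$
Thus $T_1$ lies in $\mathcal O_2$ and has degree $1$ there. Symmetrically, $T_2\in\mathcal O_1$. Hence $\mathcal O_1=\mathcal O_2$. The two gauge actions agree on the generators $C(X)$ and $T_1$, so we may take $\Phi=\mathrm{id}$.

**If.** By Gelfand duality, identify $X_1=X_2=X$ so that $\Phi(f)=f$ for $f\in C(X)$. Represent $\mathcal O_2$ on $\ell^2(Y)$, with $Y$ generic for $\sigma_2$. The element $b=\Phi(T_1)$ has degree $1$. It inherits from $T_1$ the relations
$$bf=(f\circ\sigma_1)\,b,\qquad 1_U\,bb^*\,1_U=1_U,\tag{5}$$
where $f\in C(X)$ and $U$ is any cylinder of length one in $X_1$.

The first relation shows that $b(x,y)=0$ unless $y=\sigma_1x$. The second shows that every row of $b$ has norm $1$. Therefore, for every $x\in Y$,
$$\sigma_1x\in Y\quad\text{and}\quad|b(x,\sigma_1x)|=1.$$

Choose a linear combination $c$ of monomials $S_\mu E_vS_\nu^*$ of $\mathcal O_2$, all with $|\mu|=|\nu|+1$, such that $\|b-c\|<1$. Let $K$ bound the lengths $|\nu|$ that occur.

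For $x\in Y$ we have $c(x,\sigma_1x)\ne0$. So, in the coordinates of $X_2$, we have $x=\mu t$ and $\sigma_1x=\nu t$ for one of these monomials. It follows that
$$\sigma_2^K\sigma_1x=\sigma_2^{K+1}x .$$
By density this holds on all of $X$. The same argument for $\Phi^{-1}$ gives the other half of (4), after increasing $K$ if necessary. ∎

## 5. Two-sided conjugacy

Put $\mathcal M=\mathcal D'\cap\mathcal O$. Since $C(X)$ separates the points of $Y$, the algebra $\mathcal M$ consists of the diagonal matrices in $\mathcal O$. Taking the diagonal part of a matrix is contractive. It kills every monomial with $\mu\ne\nu$, because $\mu t=\nu t$ would make $t$ periodic. Hence
$$\mathcal M=\overline{\operatorname{span}}\,\{S_\mu E_vS_\mu^*\}.\tag{6}$$

### 5.1. The counterexample: proof of Theorem B(1)

Take a directed cycle with five edges, labelled $1,2,3,4,5$ in order. Attach a loop labelled $0$ at the terminal vertex of each of the edges $2$, $4$ and $5$. Let $\Lambda_1$ be the sofic shift presented by this graph. Let $\Lambda_2$ be obtained by changing the label $4$ to $2$.

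The relabelling is a conjugacy $\Lambda_1\to\Lambda_2$. To invert it, replace each $2$ that immediately follows a $3$ by $4$.

In both labellings, distinct edges with the same initial vertex or the same terminal vertex have distinct labels, and the label $1$ occurs only once. So a word containing $1$ labels at most one path. An admissible word containing $1$ is therefore $l$-synchronizing for every $l$, and both shifts are normal.

Let $P$ be the space of right-infinite paths, and let $\lambda_j:P\to X_j$ be the label maps. We claim that, for either shift, $\mathcal M=C(P)$ and the inclusion $\mathcal D\subset\mathcal M$ is dual to the label map.

A point $y\in Y$ does not end in $0^\infty$. So it contains $1$ infinitely often and labels a unique path $\hat y$. These paths are dense in $P$: extend a given finite path through the edge $1$, and choose $y\in Y$ beginning with its label. Thus $C(P)$ embeds in $\ell^\infty(Y)$.

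The set $\Gamma_l(y)$ consists of the labels of the paths of length $l$ that end where $\hat y$ starts. By (6), it follows that $\mathcal M\subset C(P)$. If $\mu$ is admissible and contains $1$, then $S_\mu^*S_\mu\in\mathcal M$ is the indicator that $\hat y$ starts at the terminal vertex of the path labelled $\mu$. A path is determined by its label and its initial vertex, so $\mathcal M$ separates the points of $P$. The Stone–Weierstrass theorem proves the claim.

The relative commutant of $\mathcal D\otimes\mathcal C$ in $\mathcal O\otimes\mathcal K$ is therefore $\mathcal M\otimes\mathcal C=C_0(P\times\mathbb N)$. An isomorphism carrying $\mathcal D_1\otimes\mathcal C$ onto $\mathcal D_2\otimes\mathcal C$ would preserve relative commutants. It would give homeomorphisms intertwining the two maps
$$\lambda_j\times\mathrm{id}:P\times\mathbb N\to X_j\times\mathbb N,\qquad j=1,2.$$
Then $\lambda_1$ and $\lambda_2$ would have the same set of fibre cardinalities.

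But $\lambda_1$ has three points over $0^\infty$ and one point over every other sequence, whereas $\lambda_2$ has exactly two points over $2\,0^\infty$. This is a contradiction. ∎

### 5.2. The corrected statement: proof of Theorem B(2)

Let $I$ be a finite or countable set containing $0$. Choose projections $p_i\in\mathcal M$ and integers $k_i$ for $i\in I$, with $p_0=1$ and $k_0=0$. The corresponding *amplification* of $(\mathcal O,\mathcal D,\rho)$ is the triple $(A,D,\gamma)$ given by
$$
\begin{gathered}
A=\overline{\operatorname{span}}_{i,j}\;p_i\mathcal Op_j\otimes e_{ij},\qquad
D=\overline{\operatorname{span}}_{i}\;\mathcal Dp_i\otimes e_{ii},\\
\gamma_z(b\otimes e_{ij})=z^{k_i-k_j}\rho_z(b)\otimes e_{ij},
\end{gathered}
$$
where the $e_{ij}$ are matrix units on $\ell^2(I)$. The stabilized triple is the case in which $I$ is infinite, every $p_i=1$ and every $k_i=0$.

**Isomorphic amplifications give a conjugacy.** We first describe an amplification concretely. Write $p_i=1_{F_i}$ with $F_i\subset Y$. Put $W=\bigsqcup_iF_i$ and $Z=\bigsqcup_i\overline{F_i}$, with closures taken in $X$. Then $A$ acts faithfully on $\ell^2(W)$, we have $D=C_0(Z)$, and $X$ is the piece of $Z$ with index $0$.

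Define $\pi^n(x,i)=\sigma^{n-k_i}x\in X$ for $n\ge k_i$. On $X$ this is $\sigma^n$. On any compact subset of $Z$, it is defined for all large $n$, and $\sigma\pi^n=\pi^{n+1}$. We need two observations.

(a) Every element of degree $n$ in $A$ is a limit of linear combinations of elements $p_iS_\mu E_vS_\nu^*p_j\otimes e_{ij}$ with $|\mu|-|\nu|+k_i-k_j=n$. For such a combination $c$ and all large $N$, the condition $c(x,y)\ne0$ implies $\pi^Ny=\pi^{N+n}x$.

(b) Suppose $\pi^n$ is defined on a compact open set $C\subset Z$. Summing over the pieces that meet $C$, put
$$Q=1_C\sum_i p_iT_\sigma^{\,n-k_i}\otimes e_{i0}\in A.$$
This is the composition operator of $\pi^n$ on $C\cap W$, and it has degree $n$. It satisfies $Qf=1_C(f\circ\pi^n)Q$ for $f\in C_0(Z)$. It also satisfies $1_UQQ^*1_U=1_U$ for each clopen $U\subset C$ on which $\pi^n$ is injective, and such sets cover $C$.

Now let $\Phi$ be an isomorphism between amplifications of the two triples, and use it to identify $Z_1=Z_2$. Take $Q\in A_1$ as in (b). We repeat the "if" argument of Section 4 with $b=\Phi(Q)$.

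The relations in (b), used in place of (5), give $|b(x,\pi_1^nx)|=1$ for $x\in C\cap W_2$. Choose $c$ as in (a) with $\|b-c\|<1$. Since $W_2$ is dense, we obtain
$$\pi_2^N\pi_1^n=\pi_2^{N+n}\quad\text{on }C,\text{ for all large }N.\tag{7}$$
The same holds with the indices exchanged.

Taking $C=X_1$ and $n=1$ gives $\pi_2^N\sigma_1=\sigma_2\pi_2^N$ on $X_1$. By this and its symmetric counterpart, for a fixed large $n$ the continuous maps
$$\phi=\pi_2^n|_{X_1}:X_1\to X_2,\qquad\psi=\pi_1^n|_{X_2}:X_2\to X_1$$
commute with the shifts. Taking $C=X_2$ in (7) gives $\sigma_2^{N-n}\phi\psi=\sigma_2^{N+n}$ for large $N$. Symmetrically, $\sigma_1^{N-n}\psi\phi=\sigma_1^{N+n}$.

On the inverse limits $\Lambda_j=\varprojlim(X_j,\sigma_j)$ the shifts are invertible. So $\phi$ induces a conjugacy $\Lambda_1\to\Lambda_2$.

**A conjugacy gives isomorphic amplifications.** A conjugacy and its inverse are sliding block codes. Composing them with powers of the shifts gives continuous shift-commuting maps $\phi:X_1\to X_2$ and $\psi:X_2\to X_1$ such that, for some $m$,
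$$\psi\phi=\sigma_1^m,\qquad\phi\psi=\sigma_2^m.$$
Both maps are onto. Both restrict to embeddings on cylinders of length $m$, so they send meagre sets to meagre sets.

Let $Y_1',Y_2'$ be generic. Then $\phi^{-1}(X_2\setminus Y_2')=\psi(X_2\setminus Y_2')$ is meagre, and symmetrically. Hence
$$Y_1=Y_1'\cap\phi^{-1}Y_2',\qquad Y_2=Y_2'\cap\psi^{-1}Y_1'$$
are generic, with $Y_1=\phi^{-1}Y_2$ and $Y_2=\psi^{-1}Y_1$.

Put $Z=X_1\sqcup X_2$, and extend $T_1,T_2,T_\phi,T_\psi$ by zero to $\ell^2(Y_1\sqcup Y_2)$. We have $T_{\phi\sigma_1}=T_\phi T_2$ and $T_{\phi\psi}=T_2^m$. So (3) with $\alpha=\phi$ shows that $T_1,T_\psi\in C^*(C(Z),T_2,T_\phi)$. By symmetry,
$$A:=C^*(C(Z),T_2,T_\phi)=C^*(C(Z),T_1,T_\psi).$$

Take $d$ on $Y_2$ as in Lemma 2, and extend it to $Y_1$ by $d\circ\phi$. Conjugation by $z^d$ defines an action $\gamma$ on $A$ for which $T_1,T_2,T_\phi,T_\psi$ have degrees $1,1,0,m$. We show that $(A,C(Z),\gamma)$ is isomorphic to an amplification of each triple.

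Put $R_0=1_{X_2}$, and put $R_\mu=1_{[\mu]}T_\phi$ for each admissible word $\mu$ of length $m$ in $\Lambda_1$. These are partial isometries whose range projections sum to $1$. The initial projection of $R_\mu$ is $p_\mu=1_{\phi[\mu]}$. Since $\phi[\mu]=\sigma_2^m(\psi^{-1}[\mu])$, this is the support projection of the diagonal operator
$$T_2^{*m}\,1_{\psi^{-1}[\mu]}\,T_2^m\in\mathcal O_2.$$
That operator has finite spectrum, so $p_\mu\in\mathcal M_2$.

Form the amplification of the second triple with these projections and all $k_\mu=0$. The map $b\otimes e_{ij}\mapsto R_ibR_j^*$ embeds it equivariantly in $A$. This map carries $D$ onto $C(Z)$, because $R_\mu fR_\mu^*=1_{[\mu]}(f\circ\phi)$ and $\phi$ embeds $[\mu]$ in $X_2$. Its image also contains $T_2$ and $T_\phi=\sum_\mu R_\mu$, so it is all of $A$.

The same argument, with $\psi$ in place of $\phi$ and $k_\mu=m$, applies to the first triple. ∎

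## 6. Simplicity and pure infiniteness

A normal subshift is *λ-irreducible* if, for all $l$ and all $u,v\in V_l$, there is $L\ge1$ such that every $w\in V_{l+L}$ with $\iota^Lw=u$ is the end of a path from $v$. It satisfies *λ-condition (I)* if every vertex is the start of two paths with the same end and different labels.

**Theorem C** ([1, Theorem 1.1]; see also [12, 13]). *If a normal subshift is λ-irreducible, then $\mathcal O$ is simple. If it also satisfies λ-condition (I), then $\mathcal O$ is purely infinite.*

*Proof.* We first show that every nonzero hereditary subalgebra contains a projection equivalent to some $E_v$. Let $b\ge0$ be nonzero, scaled so that $b(y,y)=1$ for some $y\in Y$. Choose a linear combination $c$ of monomials with $\|b-c\|<1/2$.

If $q$ is the indicator of a small enough cylinder $[\eta]\ni y$, then $qcq=c(y,y)q$. Indeed, a monomial with $\mu=\nu$ is a function that is constant near $y$. For $\mu\ne\nu$, the closed set $\{(\mu t,\nu t):t\in X\}$ misses $(y,y)$.

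Hence $\|qbq-q\|<1$, so $q$ is equivalent to a projection in $\overline{b\mathcal Ob}$. Also $q$ is equivalent to $S_\eta^*S_\eta$, which dominates some $E_v$. This proves the first assertion.

Let $u,v\in V_l$, and take $L$ from λ-irreducibility. For each $w$ with $\iota^Lw=u$, let $\mu_w$ label a path from $v$ to $w$. The operator $R=\sum_wS_{\mu_w}E_w$ is induced by a right inverse $Y_u\to Y_v$ of $\sigma^L$. Thus
$$R^*R=E_u,\qquad RR^*\le E_v.$$
A nonzero closed ideal contains some $E_v$, and therefore contains $\sum_{u\in V_l}E_u=1$. So $\mathcal O$ is simple.

Now assume λ-condition (I), and take $u=v$. If $RR^*=E_v$, then $\sigma^L$ maps $Y_v$ bijectively onto itself, so every power of $\sigma$ is injective on $Y_v$. But there are distinct labels $\mu,\nu$ of paths from $v$ to a common vertex $w$. For $t\in Y_w$, the distinct points $\mu t,\nu t\in Y_v$ have the same image under $\sigma^{|\mu|}$. So $RR^*\ne E_v$, and $E_v$ is infinite. Every nonzero hereditary subalgebra therefore contains an infinite projection. ∎
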